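\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\w}{\omega}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\!\restriction\!}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\pcf}{\operatorname{pcf}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ch}{\mathsf{CH}}
\newcommand{\sch}{\mathsf{SCH}}
\newcommand{\zfc}{\mathsf{ZFC}}

\begin{document}

\title{Covering versus partitioning in every cardinality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{partitions, Cantor space, singular compactness, pcf theory}

\begin{abstract}
When does a covering by Cantor sets guarantee a partition into Cantor sets? Brian proved that it does for first countable spaces of size $\leq\cc$, for metrizable spaces of size $\leq\cc^{+\w}$, and for absolute Borel spaces. We characterize the partitionable first countable spaces of all cardinalities, and deduce one theorem containing these three.

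Suppose $X$ is first countable, and every family of open sets has an open refinement of order $\leq\cc$ with the same union. Then covering implies partitioning if $X$ is a union of at most $\cc^{+\w}$ completely metrizable subspaces. It also does if no local cardinality of $X$ lies in an interval $(\kappa,\kappa^{\aleph_0}]$ with $\kappa\geq\cc$.

This range is exact: there is a hereditarily paracompact counterexample at every cardinal in every such interval. Using pcf theory we make the counterexamples metrizable, except at certain cardinals that can exist only if $\ch$ holds and $\sch$ fails.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Cantor set} in a space $X$ is a subspace homeomorphic to $2^\w$, and a \emph{packing} is a family of pairwise disjoint Cantor sets. We call $X$ \emph{coverable} if it is a union of Cantor sets, and \emph{partitionable} if it is the union of a packing.

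Let $\cM$ be the class of first countable spaces in which every family of open sets has an open refinement, with the same union, such that each point lies in at most $\cc$ of its members. This class contains all hereditarily meta-Lindel\"of first countable spaces, and so all metrizable spaces. It also contains all first countable spaces of size $\leq\cc$: keep one open set for each point.

The \emph{local cardinality} $\ell(x)$ of a point $x$ is the least size of an open neighborhood of $x$. Call a cardinal $\lambda$ \emph{critical} if $\kappa<\lambda\leq\kappa^{\aleph_0}$ for some $\kappa\geq\cc$. The first critical cardinal is $\cc^{+(\w+1)}$. Our results, all proved in $\zfc$, are these:
\begin{itemize}
\item[$\circ$] A first countable space is partitionable if and only if none of its open subspaces is an \emph{obstruction}. Obstructions are built from spaces $Z$ having no packing of size $|Z|$ by repeated stacking along stationary sets (Theorem~\ref{thm:char}).
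\item[$\circ$] A coverable $X\in\cM$ is partitionable if it is a union of at most $\cc^{+\w}$ completely metrizable subspaces, or if none of its local cardinalities is critical (Theorem~\ref{thm:main}).
\end{itemize}
No critical cardinal can be allowed in the last statement:
\begin{itemize}
\item[$\circ$] For every critical $\lambda$, some coverable, non-partitionable $X\in\cM$ has all its nonempty open sets of size $\lambda$ (Theorem~\ref{thm:sharp}).
\item[$\circ$] Unless $\lambda$ is \emph{exceptional}, $X$ can be taken metrizable (Theorem~\ref{thm:metric}).
\end{itemize}
Exceptional cardinals are defined in Section 4. Each is weakly inaccessible or the successor of a singular cardinal of uncountable cofinality. There are none if $\ch$ fails or if the Singular Cardinals Hypothesis ($\sch$) holds. We know of no model in which one exists, but we have not been able to remove this exception.

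The characterization is proved in Section 2, the next two results in Section 3, and the last in Section 4. Section 5 shows that first countability cannot be dropped from the definition of $\cM$, and that the refinement property cannot be replaced by paracompactness.

Partitions into Cantor sets were studied by Bankston and McGovern \cite{BM}. The strongest earlier results known to us are those of Brian \cite{Brian}, who proved that a coverable space is partitionable if it is
\begin{enumerate}
\item first countable and of size $\leq\cc$,
\item metrizable and of size $\leq\cc^{+\w}$, or
\item a Borel subspace of a completely metrizable space.
\end{enumerate}
He gave counterexamples of sizes $\cc^+$ and $\cc^{+(\w+1)}$ in the first two classes. The first half of Theorem~\ref{thm:main} contains all three statements, since points are completely metrizable and a Borel set is a union of at most $\cc$ sets of type $G_\delta$. It applies to Souslin, co-Souslin and projective sets as well. The second half extends (1) and (2) to all non-critical local cardinalities.

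Section 4 is related to the problem of splitting a space into two pieces with no Cantor subsets \cite{BSS}. Shelah \cite{Sh460,Sh668} found the connection of that problem with pcf theory, and the special role of $\ch$ in it. Other borrowed ideas are credited where they are used.

All spaces are Hausdorff. A space is \emph{totally imperfect} if it contains no Cantor set. In the space $\kappa^\w$ the cardinal $\kappa$ is discrete, and $[s]$ denotes the cylinder determined by $s\in\kappa^{<\w}$.

\section{Partitioning first countable spaces}

We start from two results of Brian \cite[Lemma 2.1 and Theorem 2.3]{Brian}.

\begin{lemma}\label{lem:brian}
A first countable space is coverable if and only if each of its nonempty open sets contains a Cantor set. A coverable first countable space of size $\leq\cc$ is partitionable.
\end{lemma}

An open subset of $2^\w$ is a disjoint union of clopen sets, so partitionability passes to open subspaces. Also, each Cantor set splits into $\cc$ Cantor sets, so a partitionable space $Z$ has a packing of size $|Z|$.

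The next lemma adapts Brian's method of attaching uncovered points to a maximal packing.

\begin{lemma}\label{lem:absorb}
Let $X$ be first countable, and suppose every open $U\sub X$ has a packing of size $|U|$. Suppose $\cP$ is a packing in $X$, and $X\setminus\bigcup\cP$ can be well ordered so that each point $x$ has fewer than $\ell(x)$ predecessors. Then $X$ is partitionable.
\end{lemma}
\begin{proof}
Extend $\cP$ to a maximal packing $\cQ$, and let $D=\bigcup\cQ$. Since $D$ meets every Cantor set, $|U\cap D|=|U|\geq\cc$ for every nonempty open $U$. Following the well order, choose pairwise disjoint countable sets $S_x\sub D$, for $x\in X\setminus D$, with $x\in\overline{S_x}$. This is possible because fewer than $\ell(x)$ points have been used when we reach $x$, while each neighborhood of $x$ contains at least $\ell(x)$ points of $D$.

Form a graph on $X$ by joining any two points in the same member of $\cQ$, and joining each $x\in X\setminus D$ to the points of $S_x$. Every vertex has at most $\cc$ neighbors, so every component $C$ has size $\leq\cc$. Each nonempty relatively open subset of $C$ meets a member of $\cQ$ contained in $C$, and hence contains a Cantor set. By Lemma~\ref{lem:brian}, every component is partitionable.
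\end{proof}

The following is an instance of Shelah's singular compactness \cite{Sh52}. We prove it by the game method, as presented by Hodges \cite{Hodges}.

\begin{lemma}\label{lem:singular}
Suppose $|X|=\lambda$ is singular, $\cc\leq\rho<\lambda$, and $\ell(x)\leq\rho$ for all $x\in X$. If every open subspace of size $<\lambda$ is partitionable, then so is $X$.
\end{lemma}
\begin{proof}
Let $\nu$ be a cardinal with $\rho\leq\nu<\lambda$. Every set of size $\leq\nu$ lies in an open set of size $\leq\nu$. In round $n$ of the game $G_\nu$, Player I picks $A^n\sub X$ of size $\leq\nu$. Player II must then pick an open set $B^n\supseteq A^n\cup B^{n-1}$ of size $\leq\nu$ with $B^n\setminus B^{n-1}$ partitionable, where $B^{-1}=\emptyset$. She wins if she can move in every round $n<\w$.

Given a strategy for I, build a continuous increasing chain $\langle V_\alpha:\alpha<\nu^+\rangle$ of open sets of size $\leq\nu$, such that $V_{\alpha+1}$ includes his reply to every finite sequence of moves from $\{V_\beta:\beta\leq\alpha\}$, the empty sequence included. The union of the chain has size $<\lambda$, so it has a partition into Cantor sets. For a club of limit ordinals $\alpha$, the set $V_\alpha$ is a union of members of this partition. Player II defeats the strategy by playing such sets with increasing indices. The game is closed for II, so by the Gale--Stewart theorem she has a winning strategy.

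Let $\theta=\cf(\lambda)$, and let $\langle\lambda_i:i<\theta\rangle$ be a continuous increasing sequence of cardinals with limit $\lambda$ and $\lambda_0\geq\rho+\theta$. We play all the games $G_{\lambda_i}$ at once, with II following winning strategies. The first moves $A^0_i$ are nonempty and cover $X$. After round $n$, fix surjections $g^n_i:\lambda_i\to B^n_i$ and partitions $\cP^n_i$ of $B^n_i\setminus B^{n-1}_i$ into Cantor sets. Let $A^{n+1}_i$ be the union of
\begin{itemize}
\item[$\circ$] the sets $g^n_j[\min(\lambda_i,\lambda_j)]$ for $j<\theta$, and
\item[$\circ$] the members of $\bigcup_{m\leq n}\cP^m_{i+1}$ that meet $B^n_i$.
\end{itemize}
This set has size $\leq\lambda_i$.

Put $H_i=\bigcup_nB^n_i$. By the first clause, the $H_i$ form a continuous increasing chain, and their union is $X$. By the second, $H_i$ is a union of members of the partition $\bigcup_m\cP^m_{i+1}$ of $H_{i+1}$. Thus $H_0$ and all the sets $H_{i+1}\setminus H_i$ are partitionable, and so is $X$.
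\end{proof}

By recursion on $|Z|$, we call a space $Z$ an \emph{obstruction} if one of the following holds:
\begin{enumerate}
\item[(O1)] $Z$ has no packing of size $|Z|$.
\item[(O2)] $|Z|=\lambda>\cc$ is regular, $Z$ is the union of a continuous increasing chain $\langle U_\alpha:\alpha<\lambda\rangle$ of open sets of size $<\lambda$, and for stationarily many $\alpha$, some relatively open subset of $Z\setminus U_\alpha$ of size $<\lambda$ is an obstruction.
\end{enumerate}
This definition is modeled on the obstructions to transversals of Aharoni, Nash-Williams and Shelah \cite{ANS}. Brian's metrizable counterexample satisfies (O1), and his first countable counterexample satisfies (O2). These two mechanisms account for every failure.

\begin{theorem}\label{thm:char}
A first countable space is partitionable if and only if none of its open subspaces is an obstruction.
\end{theorem}
\begin{proof}
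For the forward direction it suffices to show, by induction on $|Z|$, that a partitionable space $Z$ is not an obstruction. We have seen that (O1) fails. Given a partition of $Z$ and a chain as in (O2), $U_\alpha$ is a union of members of the partition for a club of $\alpha$. For these $\alpha$, every open subspace of $Z\setminus U_\alpha$ is partitionable. So (O2) fails by the inductive hypothesis.

We prove the converse by induction on $\lambda=|X|$. Suppose no open subspace of $X$ is an obstruction. Then every open $U$ has a packing of size $|U|$, and every open subspace of size $<\lambda$ is partitionable. By Lemma~\ref{lem:brian} we may assume $\lambda>\cc$.

\smallskip
\noindent\emph{Case 1: $\lambda$ is regular.} Let $W$ be the open set $\{x:\ell(x)<\lambda\}$. It suffices to partition $W$, since then Lemma~\ref{lem:absorb} applies with $X\setminus W$ ordered in type $\leq\lambda$. We may assume $|W|=\lambda$. Write $W$ as the union of a continuous increasing chain $\langle U_\alpha:\alpha<\lambda\rangle$ of open sets of size $<\lambda$. As $W$ is not an obstruction, there is a club $C$ such that, for $\alpha\in C$, no open subspace of $W\setminus U_\alpha$ of size $<\lambda$ is an obstruction. By induction, $U_\beta\setminus U_\alpha$ is partitionable whenever $\alpha<\beta$ are consecutive members of $C$. So is $U_{\min C}$, and these sets partition $W$.

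\smallskip
\noindent\emph{Case 2: $\lambda$ is singular.} Let $\theta=\cf(\lambda)$, and let $\langle\lambda_i:i<\theta\rangle$ be cardinals increasing to $\lambda$, with $\lambda_0\geq\theta+\cc$. Each open set $X_i=\{x:\ell(x)\leq\lambda_i\}$ has a partition $\cP_i$ into Cantor sets, by induction if $|X_i|<\lambda$, and by Lemma~\ref{lem:singular} otherwise.

Join two points of $X$ if they lie in a common member of some $\cP_i$. The components of this graph have size $\leq\lambda_0$. So we may split $X$ into disjoint sets $H_i$, for $i<\theta$, such that $H_i$ is a union of components and $|H_i|\leq\lambda_i$. The packing
\[
\cP=\bigcup_{i<\theta}\{K\in\cP_i:K\sub H_i\}
\]
covers every $H_i\cap X_i$, so an uncovered point $x\in H_i$ has $\ell(x)>\lambda_i$. Well order the uncovered points so that $H_i$ precedes $H_j$ for $i<j$. A point of $H_i$ then has at most $\lambda_i$ predecessors, and Lemma~\ref{lem:absorb} applies.
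\end{proof}

\section{Partitioning spaces in the class $\cM$}

In $\cM$, only the first kind of obstruction matters. For metrizable spaces this is \cite[Theorem 3.1]{Brian}.

\begin{theorem}\label{thm:packing}
A space $X\in\cM$ is partitionable if and only if every open $U\sub X$ has a packing of size $|U|$.
\end{theorem}
\begin{proof}
Necessity was noted above. Suppose $X$ is not partitionable, and let $Z$ be an open obstruction in $X$ of least size. We show that $Z$ satisfies (O1).

Otherwise, take a chain $\langle U_\alpha:\alpha<\lambda\rangle$ witnessing (O2). Let $\cV$ be an open cover of $Z$ refining it, with each point in at most $\cc$ members. The members of $\cV$ have size $<\lambda$, and fewer than $\lambda$ of them meet any given $U_\alpha$. So for a club of $\alpha$, every member of $\cV$ meeting $U_\alpha$ is contained in $U_\alpha$. For these $\alpha$ the set $Z\setminus U_\alpha$ is open in $X$. Now (O2) gives a smaller open obstruction in $X$, a contradiction.
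\end{proof}

\begin{lemma}\label{lem:witness}
Suppose $X\in\cM$ is coverable but not partitionable. Then there are an open set $U$ and a dense set $D\sub U$ such that, with $\kappa=|D|$:
\begin{enumerate}
\item $D$ meets every Cantor set in $U$;
\item $\cc^{+\w}\leq\kappa<|U|\leq\kappa^{\aleph_0}$;
\item every family of open subsets of $U$ has a subfamily of size $\leq\kappa$ with the same union.
\end{enumerate}
\end{lemma}
\begin{proof}
Take an open $U$ with no packing of size $|U|$, and let $D$ be the union of a maximal packing in $U$. Then (1) holds, so $D$ is dense in $U$ and $\kappa\geq\cc$. As $D$ has a packing of size $\kappa$, we have $\kappa<|U|$. Every point of $U$ is the limit of a sequence from $D$, so $|U|\leq\kappa^{\aleph_0}$. Since $(\cc^{+n})^{\aleph_0}=\cc^{+n}$ for $n<\w$, (2) follows.

For (3), pass to an open refinement with the same union, consisting of nonempty sets, with each point in at most $\cc$ members. Every member meets $D$, so there are at most $\kappa$ of them.
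\end{proof}

The next lemma is essentially due to Stone \cite{Stone}. We include a proof of the form we need.

\begin{lemma}\label{lem:stone}
Let $\kappa\geq\cc$, and let $P$ be completely metrizable, of weight $\leq\kappa$ and size $>\kappa$. Then $P$ has a packing of size $>\kappa$.
\end{lemma}
\begin{proof}
The open sets of size $\leq\kappa$ have a union of size $\leq\kappa$. After deleting it, we may assume that every nonempty open subset of $P$ has size $>\kappa$.

Let $\mu$ be the least cardinal with $\mu^{\aleph_0}>\kappa$. Since $|P|\leq\kappa^{\aleph_0}$, we have $\cc<\mu\leq\kappa$. Also $\cf(\mu)=\w$, for otherwise $\mu^{\aleph_0}\leq\sum_{\alpha<\mu}|\alpha|^{\aleph_0}\leq\kappa$. Choose infinite cardinals $\mu_n$ increasing to $\mu$. Every nonempty open $V\sub P$ has weight $\geq\mu$, because $|V|>\kappa$. Weight and cellularity agree in metrizable spaces \cite[Theorem 4.1.15]{Engelking}, so $V$ contains $\mu_n$ disjoint nonempty open sets for each $n$.

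Fix a complete metric. We can now choose nonempty open sets $V_s$, for $s\in\prod_{k<n}(\mu_k\times2)$ and $n<\w$, of diameter $\leq2^{-n}$, such that the immediate successors of $V_s$ have disjoint closures contained in $V_s$. This scheme defines a continuous injection of $\big(\prod_n\mu_n\big)\times2^\w$ into $P$. It yields $\prod_n\mu_n=\mu^{\aleph_0}>\kappa$ disjoint Cantor sets.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X\in\cM$, and suppose that either
\begin{enumerate}
\item $X$ is a union of at most $\cc^{+\w}$ completely metrizable subspaces, or
\item $\ell(x)$ is not critical for any $x\in X$.
\end{enumerate}
Then $X$ is partitionable if and only if it is coverable.
\end{theorem}
\begin{proof}
Suppose $X$ is coverable but not partitionable, and take $U$, $D$ and $\kappa$ from Lemma~\ref{lem:witness}.

If (1) holds, then since $\cc^{+\w}\leq\kappa<|U|$, one of the subspaces meets $U$ in a set $P$ of size $>\kappa$. This $P$ is completely metrizable. Its Lindel\"of number, and hence its weight, is at most $\kappa$. By Lemma~\ref{lem:stone}, some Cantor set in $P$ misses $D$, a contradiction.

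The open subsets of $U$ of size $\leq\kappa$ cannot cover $U$, by parts (2) and (3) of Lemma~\ref{lem:witness}. So some $x\in U$ has $\kappa<\ell(x)\leq\kappa^{\aleph_0}$, and hypothesis (2) fails as well.
\end{proof}

The bound $\cc^{+\w}$ in (1) is sharp, by \cite[Theorem 3.8]{Brian}.

Say that $A\sub Z$ \emph{depends on countably many open sets} if there are open sets $G_n\sub Z$ such that membership of $z$ in $A$ is determined by $\{n:z\in G_n\}$. This property is preserved by complements, countable unions and the Souslin operation. It is also preserved by projection from $Z\times\w^\w$ to $Z$: write each open $G_n\sub Z\times\w^\w$ as $\bigcup_{s\in\w^{<\w}}G_{n,s}\times[s]$, and use the open sets $G_{n,s}$. So it holds for Borel, Souslin, co-Souslin and projective sets.

\begin{corollary}
If a subset of a completely metrizable space depends on countably many open sets, then it is partitionable if and only if it is coverable.
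\end{corollary}
\begin{proof}
The set is a union of fibers of the map $z\mapsto\{n:z\in G_n\}$. There are at most $\cc$ fibers, and each is a $G_\delta$, hence completely metrizable.
\end{proof}

We finish the section by showing that the range of cardinals in Theorem~\ref{thm:main}(2) is exact. As in \cite[Theorem 3.8]{Brian}, we add a small dense supply of Cantor sets to a large totally imperfect space. Let $T(\kappa,\lambda)$ be the statement that $\kappa^\w$ has a totally imperfect subset of size $\lambda$.

\begin{theorem}\label{thm:sharp}
Let $\cc\leq\kappa<\lambda\leq\kappa^{\aleph_0}$. There is a hereditarily paracompact first countable space that is coverable but not partitionable, and whose nonempty open sets all have size $\lambda$. If $T(\kappa,\lambda)$ holds, there is a metrizable such space whose nonempty open sets all have weight $\kappa$.
\end{theorem}
\begin{proof}
Take $Y\sub(\kappa\setminus\{0,1\})^\w$ of size $\lambda$. For $s\in\kappa^{<\w}$ let $Y_s=\{s^\frown0^\frown y:y\in Y\}$, and let $Y^*=\bigcup_sY_s$. Let $D$ be the set of sequences in $\kappa^\w$ that eventually take values in $\{0,1\}$, and put $X=D\cup Y^*$. Then $|D|=\kappa$, and every cylinder contains both a Cantor subset of $D$ and $\lambda$ points of $X$.

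We consider two first countable topologies on $X$. In both, $D$ has its usual topology and every nonempty open set includes the trace of a cylinder, so $X$ is coverable. In both, $Y^*$ will be totally imperfect. Then every Cantor set meets $D$, so a packing covers at most $\kappa$ points, and $X$ is not partitionable.

If $T(\kappa,\lambda)$ holds, take $Y$ totally imperfect and use the product topology. Each $Y_s$ is a relatively closed copy of $Y$ in $Y^*$. A compact set meets only countably many cylinders, and hence only countably many $Y_s$. So every compact subset of $Y^*$ is countable.

In general, we refine the product topology as in the Sorgenfrey line. For $y\in Y^*$, take as basic neighborhoods the sets
\[
N_n(y)=\{z\in X\cap[y\rest n]:z\geq_{\rm lex}y\}.
\]
In the product topology $N_n(y)$ is closed, and $N_n(y)\setminus\{y\}$ is open and nonempty. So we obtain a first countable topology with a base of clopen sets. If $K\sub Y^*$ is compact, the two topologies agree on $K$. Each $y\in K$ is then the lexicographically least point of $K\cap[y\rest n]$ for some $n$, so $K$ is countable.

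Finally, take an open cover of an open set $G\sub X$. Let $\cV$ be the $\sigma$-discrete family of all sets $X\cap[s]$ contained in a member of the cover. Each $y\in G\setminus\bigcup\cV$ lies in $Y^*$, and we choose $n(y)$ with $N_{n(y)}(y)$ contained in a member of the cover. Then $N_{n(y)}(y)\setminus\{y\}\sub\bigcup\cV$. So a cylinder of length $n$ contains at most one such $y$ with $n(y)=n$. The sets $N_{n(y)}(y)$ and the members of $\cV$ therefore form a $\sigma$-discrete open refinement. As $G$ is regular, it is paracompact \cite[Theorem 5.1.11]{Engelking}. Hence $X$ is hereditarily paracompact.
\end{proof}

\section{Large metrizable spaces}

To obtain metrizable counterexamples we must prove $T(\kappa,\lambda)$. Brian \cite[Lemma 3.7]{Brian} proved $T(\kappa,\kappa^+)$ when $\cf(\kappa)=\w$, using a sequence of functions that increases modulo finite sets. We use a dichotomy. If some countable product of regular cardinals has large cofinality, a version of his argument works modulo an ultrafilter. Otherwise, we thin out an arbitrary set along a chain of elementary submodels.

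\begin{lemma}\label{lem:trans}
$T(\kappa,\nu)$ and $T(\nu,\lambda)$ together imply $T(\kappa,\lambda)$.
\end{lemma}
\begin{proof}
Let $Z=\{z_\xi:\xi<\nu\}\sub\kappa^\w$ and $Y\sub\nu^\w$ be witnesses. The map $\varphi(y)=\langle z_{y(n)}:n<\w\rangle$ is a continuous injection of $\nu^\w$ into $(\kappa^\w)^\w\approx\kappa^\w$. Suppose $K\sub\varphi[Y]$ is a Cantor set. Each projection of $K$ is a compact subset of $Z$, and so is countable. Thus $\varphi^{-1}[K]$ is an uncountable closed subset of $A^\w$ for some countable $A\sub\nu$. It contains a Cantor set, although it is a subset of $Y$.
\end{proof}

We next state the facts we need from Shelah's pcf theory \cite{ShCA}. Let $\tau=\cc^+$. Call $a$ \emph{admissible} if it is a nonempty countable set of regular cardinals above $\tau$. The set
\[
\pcf(a)=\Big\{\cf\Big(\prod a/\cU\Big):\cU\text{ is an ultrafilter on }a\Big\}
\]
has a largest element and has size $\leq\cc$.

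A \emph{model} is an elementary submodel of $H(\Theta)$, for a fixed, sufficiently large regular $\Theta$. A model $N$ is \emph{presentable} if $|N|=\tau$, $\tau+1\sub N$, and $N$ is the union of a continuous increasing chain of models $\langle N_i:i<\tau\rangle$ with $N_i\in N_{i+1}$. Any $\tau$ elements of $H(\Theta)$ lie in a presentable model. Such a model is closed under $\w$-sequences, since $\tau^{\aleph_0}=\tau$. For regular $\rho\in N$ above $\tau$, put $\chi_N(\rho)=\sup(N\cap\rho)$. This ordinal is below $\rho$ and has cofinality $\tau$, and $N$ includes a club subset of it.

For each admissible $a$ and $\theta\in\pcf(a)$, there is a sequence $\langle f^{a,\theta}_\xi:\xi<\theta\rangle$ in $\prod a$ with the following property:
\begin{itemize}
\item[(P)] Whenever $\cf(\prod a/\cU)=\theta$, the sequence is strictly increasing modulo $\cU$, and
\[
\chi_N\rest a=f^{a,\theta}_{\chi_N(\theta)}\quad\text{modulo }\cU
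\]
for every presentable $N$ containing $a$ and the sequence.
\end{itemize}
These are the universal sequences that are minimally obedient at cofinality $\tau$; see \cite[Sections 4 and 5]{AM}, where it is shown that the two functions agree on a generator for $\theta$.

Fix such sequences. Fix also bijections $e_\gamma:|\gamma|\to\gamma$ and, for limit $\gamma$, continuous increasing cofinal maps $c_\gamma:\cf(\gamma)\to\gamma$. We make these choices below a bound exceeding all cardinals under discussion, and assume that every model contains the three resulting systems.

\begin{lemma}\label{lem:large}
If $a$ is admissible, then $T(\sup a,\max\pcf(a))$ holds.
\end{lemma}
\begin{proof}
Let $\theta=\max\pcf(a)$. Choose $\theta$ presentable models $N$ containing $a$, with distinct values $\chi_N(\theta)$, and let $Y\sub\prod a$ consist of the functions $\chi_N\rest a$. Each of these models includes $\pcf(a)$. By (P), if $\cf(\prod a/\cU)=\sigma$, then
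\[
\chi_N\rest a<_{\cU}\chi_{N'}\rest a\iff\chi_N(\sigma)<\chi_{N'}(\sigma).
\]
Taking $\sigma=\theta$ shows that $|Y|=\theta$ and that some $<_{\cU}$ well orders $Y$. Moreover, the restriction of $<_{\cU}$ to $Y$ depends only on $\sigma$, so there are at most $\cc$ such restrictions.

Suppose $K\sub Y$ is a Cantor set. For $\rho\in a$, let $s_\rho$ be the indicator function of the clopen set $\{(f,g)\in K^2:f(\rho)<g(\rho)\}$. The pointwise closure of $\{s_\rho:\rho\in a\}$ consists of the ultrafilter limits of these functions, that is, of the indicators of the relations $<_{\cU}$ on $K$. So it has size $\leq\cc$.

By theorems of Rosenthal \cite{Rosenthal} and of Bourgain, Fremlin and Talagrand \cite{BFT}, the pointwise closure of a uniformly bounded set of continuous real functions on a Polish space either contains a copy of $\beta\w$ or consists of Baire class one functions. Since $|\beta\w|=2^{\cc}$, every $<_{\cU}$ is Borel on $K$. But no Borel relation well orders a Cantor set \cite[Theorem 8.48]{Kechris}. Hence $Y$ is totally imperfect, and it embeds in $(\sup a)^\w$.
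\end{proof}

The other side of the dichotomy is the following condition on $\lambda$:
\[
\lambda>\tau\text{ is regular, and }\max\pcf(a)<\lambda\text{ for all admissible }a\sub\lambda.\tag{$*_\lambda$}
\]
The next lemma uses Shelah's technique of recovering a model from its characteristic function. It is a variant of the covering arguments in \cite[Chapter II]{ShCA}; see \cite{Eisworth} for a recent treatment of that subject.

\begin{lemma}\label{lem:decomp}
Assume $(*_\lambda)$. Let $M$ be a model with $\lambda\in M$ and $\tau<M\cap\lambda\in\lambda$. If $\beta\in M\cap\lambda$, then every $S\sub\beta$ of size $\leq\cc$ is covered by sets $S_n$, $n<\w$, such that every $\w$-sequence from any one $S_n$ belongs to $M$.
\end{lemma}
\begin{proof}
Note that every member of $M$ of size $<\lambda$ is a subset of $M$. Choose a presentable $N\supseteq S\cup\{\beta\}$. Let $S_0=(\tau+1)\cup\{\beta\}$. Obtain $S_{n+1}$ from $S_n$ by adding all defined values
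\[
|\gamma|,\quad\cf(\gamma),\quad e_\gamma(\xi),\quad c_\gamma(\xi)\qquad(\gamma,\xi\in S_n),
\]
and adding $\chi_N(\rho)$ for every regular $\rho\in S_n\cap N$ above $\tau$. All these ordinals are below $\lambda$.

We show $S_n^\w\sub M$ by induction. The set $S_0^\w$ belongs to $M$ and has size $\tau$. A member of $S_{n+1}^\w$ is definable from the fixed systems, a list of the operations used, two members of $S_n^\w$, and possibly $\chi_N\rest a$ for an admissible $a\sub S_n\cap N$. So it suffices to check that $\chi_N\rest a\in M$.

We have $a\in M$ by induction, and $a\in N$ because $N$ is closed under $\w$-sequences. By $(*_\lambda)$, $\max\pcf(a)\in M\cap\lambda$, so every $f^{a,\theta}_\xi$ belongs to $M$. By (P), each ultrafilter on $a$ contains a set on which $\chi_N$ agrees with one of these functions. By compactness, finitely many such sets cover $a$. All subsets of $a$ belong to $M$, and therefore $\chi_N\rest a\in M$.

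Let $P=\bigcup_nS_n$. We prove by induction on $\gamma\in P\cap N$ that $N\cap\gamma\sub P$. The case $\gamma=\beta$ gives $S\sub P$.

If $\gamma\leq\tau$ there is nothing to prove. If $\gamma$ is not a cardinal, then $|\gamma|\in P\cap N$, and $N\cap\gamma=e_\gamma[N\cap|\gamma|]\sub P$. If $\gamma>\tau$ is a cardinal, it suffices by induction to show that $P\cap N\cap\gamma$ is cofinal in $N\cap\gamma$. For singular $\gamma$, we have $N\cap\cf(\gamma)\sub P$ by induction, and $c_\gamma[N\cap\cf(\gamma)]$ is a cofinal set as required. For regular $\gamma$, let $\delta=\chi_N(\gamma)\in P$. Then $P$ includes the club $c_\delta[\tau]$ of $\delta$, and $N$ also includes a club of $\delta$. The intersection of these clubs is cofinal in $\delta$.
\end{proof}

\begin{lemma}\label{lem:small}
Assume $(*_\lambda)$, and assume that either $\ch$ fails or $\lambda$ is the successor of a regular cardinal. Then every metrizable space of size $\lambda$ has a totally imperfect subset of size $\lambda$.
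\end{lemma}
\begin{proof}
Take $\lambda$ as the underlying set of the space. Closures and dense sets below refer to its metrizable topology. Choose a continuous increasing chain $\langle M_i:i<\lambda\rangle$ of models of size $<\lambda$, containing $\lambda$ and the topology, such that the sets $\delta_i=M_i\cap\lambda$ are strictly increasing ordinals above $\tau$. We claim that the club $E=\{\delta_i:i<\lambda\}$ is totally imperfect.

Otherwise, choose a Cantor set $K\sub E$ with $\delta=\sup K$ as small as possible. Every Cantor subset of $K$ has supremum $\delta$, so we may assume $\delta\notin K$. As $\lambda>\cc$ is regular, $\delta=\delta_j$ for some $j<\lambda$. Write $M=M_j$, and observe:
\begin{itemize}
\item[$(\dagger)$] If $D\sub K$ is countable and $D\in M$, then $\overline D$ is countable.
\end{itemize}
Indeed, $\overline D$ belongs to $M$ and has size $\leq\cc$, so $\sup\overline D\in M\cap\lambda=\delta$. By the minimality of $\delta$, the compact set $\overline D\sub K$ contains no Cantor set.

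Let $\beta<\delta$. By Lemma~\ref{lem:decomp}, $K\cap\beta$ is a countable union of sets all of whose countable subsets lie in $M$. Applying $(\dagger)$ to a countable dense subset of each, we see that $K\cap\beta$ is countable. So $K$ has order type $\w_1$. If $\ch$ fails, this is a contradiction.

Now suppose $\lambda=\nu^+$ with $\nu$ regular, so that $\tau\leq\nu<\delta_0$. We use the device behind Shelah's partial squares \cite{Sh351}. For $\alpha<\beta$ in $K$, there is a club of $\eta<\nu$ such that
\[
\alpha\in e_\beta[\eta]\quad\text{and}\quad e_\beta[\eta]\cap\alpha=e_\alpha[\eta].
\]
Fix one $\eta$ that works for all pairs, and let $h(\alpha)<\nu$ be the order type of $e_\alpha[\eta]$. Then $\alpha$ is the $h(\alpha)$-th element of $e_\beta[\eta]$ whenever $\alpha<\beta$ are in $K$.

Apply Lemma~\ref{lem:decomp} to $h[K]\sub\nu$. We get an uncountable $K'\sub K$ such that every countable subset of $h[K']$ is in $M$. Let $D$ be a countable dense subset of $K'$, and choose $\beta\in K$ above all its members. Then $D$ is definable from $e_\beta$, $\eta$ and $h[D]$, so $D\in M$. But $\overline D\supseteq K'$ is uncountable, contrary to $(\dagger)$.
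\end{proof}

Call a cardinal $\lambda$ \emph{exceptional} if all of the following hold:
\begin{itemize}
\item[$\circ$] $\ch$ and $(*_\lambda)$;
\item[$\circ$] $\lambda=\kappa^{\aleph_0}$ for some $\kappa$ with $\cc\leq\kappa<\lambda$;
\item[$\circ$] $\lambda$ is weakly inaccessible, or is the successor of a singular cardinal of uncountable cofinality.
\end{itemize}

\begin{theorem}\label{thm:metric}
Let $\cc\leq\kappa<\lambda\leq\kappa^{\aleph_0}$, and suppose $\lambda$ is not exceptional. Then $T(\kappa,\lambda)$ holds. Consequently, there is a metrizable space that is coverable but not partitionable, and whose nonempty open sets all have weight $\kappa$ and size $\lambda$.
\end{theorem}
\begin{proof}
Let $\sigma$ be the least cardinal for which $T(\kappa,\sigma)$ fails, and suppose $\sigma\leq\lambda$. Then $\sigma>\kappa\geq\cc^{+\w}$. By Lemma~\ref{lem:trans}, $T(\nu,\sigma)$ fails for every $\nu<\sigma$.

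If $\sigma$ were singular, a topological sum of $\cf(\sigma)$ totally imperfect subsets of $\kappa^\w$ would witness $T(\kappa+\cf(\sigma),\sigma)$. So $\sigma$ is regular. Each admissible $a\sub\sigma$ therefore has $\sup a<\sigma$, and Lemma~\ref{lem:large} gives $(*_\sigma)$.

By Lemma~\ref{lem:small}, applied to a subspace of $\kappa^\w$, $\ch$ holds and $\sigma$ is not the successor of a regular cardinal. Nor is $\sigma=\nu^+$ with $\cf(\nu)=\w$, because an admissible set $a$ cofinal in such a $\nu$ has $\max\pcf(a)>\nu$.

Finally, $(*_\sigma)$ implies $(*_{\sigma^+})$, since $\pcf(a\cup\{\sigma\})=\pcf(a)\cup\{\sigma\}$. If $\sigma^+\leq\kappa^{\aleph_0}$, then Lemma~\ref{lem:small} gives $T(\kappa,\sigma^+)$, and hence $T(\kappa,\sigma)$. So $\sigma=\lambda=\kappa^{\aleph_0}$, and $\lambda$ is exceptional, a contradiction. The last assertion follows from Theorem~\ref{thm:sharp}.
\end{proof}

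Here are two consequences in which exceptional cardinals play no part.

\begin{corollary}
Let $\kappa\geq\cc$, and assume that $\kappa$ is regular or that $\ch$ fails. The following are equivalent:
\begin{enumerate}
\item $\kappa^{\aleph_0}=\kappa$.
\item Every coverable metrizable space whose nonempty open sets all have weight $\kappa$ is partitionable.
\end{enumerate}
\end{corollary}
\begin{proof}
For a counterexample to (2), Lemma~\ref{lem:witness} gives an open set $U$ of weight $\kappa$ and a dense $D\sub U$ with $|D|<|U|$. Then $\kappa\leq|D|<|U|\leq\kappa^{\aleph_0}$, so (1) fails. If (1) fails, apply Theorem~\ref{thm:metric} with $\lambda=\kappa^+$.
\end{proof}

\begin{corollary}
The following are equivalent:
\begin{enumerate}
\item $\sch$.
\item A coverable metrizable space is partitionable whenever it has no open set of size $\nu^+$ with $\nu>\cc$ and $\cf(\nu)=\w$.
\end{enumerate}
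\end{corollary}
\begin{proof}
Under $\sch$, the critical cardinals are exactly these cardinals $\nu^+$ \cite[Theorem 5.22]{Jech}, and Theorem~\ref{thm:main} applies. If $\sch$ fails, then by Silver's theorem \cite[Theorem 8.13]{Jech} there is a $\kappa>\cc$ of countable cofinality with $\kappa^{\aleph_0}\geq\kappa^{++}$. Theorem~\ref{thm:metric} with $\lambda=\kappa^{++}$ refutes (2).
\end{proof}

\section{Two further examples}

The refinement property defining $\cM$ concerns all families of open sets. Theorem~\ref{thm:main} becomes false if it is required only for covers of the whole space. The proof uses pressing down, as in \cite[Theorem 2.4]{Brian}.

\begin{proposition}
There is a paracompact first countable space of size $\cc^+$ that is coverable but not partitionable.
\end{proposition}
\begin{proof}
Let $\kappa=\cc^+$. Give $B=\kappa^{<\w}\cup\kappa^\w$ the metrizable topology generated by the singletons of finite sequences and the cones $B_s=\{t:s\sub t\}$. Let
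\[
X=(\kappa^{<\w}\times2^\w)\cup(\kappa^\w\times\{0,1\}),
\]
and let $\pi:X\to B$ be the first projection. For $z\in\kappa^\w$ put
\[
C_z=\{(z,1)\}\cup\bigcup_n\big(\{z\rest n\}\times2^\w\big).
\]
Each $\{s\}\times2^\w$ is declared open, with its usual topology. The basic neighborhoods of $(z,1)$ are the sets $\pi^{-1}[B_{z\restriction n}]\cap C_z$, and those of $(z,0)$ are the sets $\pi^{-1}[B_{z\restriction n}]\setminus C_z$.

This space is Hausdorff and first countable, has size $\kappa$, and is coverable by Lemma~\ref{lem:brian}. The map $\pi$ is continuous with compact fibers. Any open set containing a fiber contains the preimage of a neighborhood of the corresponding point, so $\pi$ is perfect. Hence $X$ is paracompact \cite[Theorem 5.1.35]{Engelking}.

Suppose $X$ has a partition into Cantor sets. For each $\delta<\kappa$ of cofinality $\w$, choose $z_\delta\in\kappa^\w$ increasing to $\delta$. The member containing $(z_\delta,1)$ meets $\{s_\delta\}\times2^\w$ for some finite $s_\delta\sub z_\delta$. By Fodor's Lemma, $s_\delta$ is the same sequence $s$ for $\kappa$ values of $\delta$. But the members meeting $\{s\}\times2^\w$ cover only $\cc$ points, a contradiction.
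\end{proof}

First countability is also needed. This is so even for spaces of size $\cc$, where the refinement property is automatic.

\begin{proposition}
There is a zero-dimensional space of size $\cc$, the union of two completely metrizable subspaces, that is coverable but not partitionable.
\end{proposition}
\begin{proof}
Assign pairwise almost disjoint infinite sets $A_P\sub\w$ to the Cantor sets $P\sub2^\w$. Let $X$ consist of $\w\times2^\w$, as an open subspace, and a new point $y_P$ for each $P$. The basic neighborhoods of $y_P$ are the sets
\[
\{y_P\}\cup\bigcup_{n\in A_P\setminus m}\big(\{n\}\times V_n\big),
\]
where $m<\w$ and each $V_n\supseteq P$ is clopen. These sets are clopen, and the new points form a discrete subspace. Each $\{y_P\}\cup(A_P\times P)$ is a Cantor set, so $X$ is coverable.

Let $K$ be a Cantor set containing $y_P$, and let $K'$ be its intersection with the clopen set $\{y_P\}\cup(A_P\times2^\w)$. Since $y_P$ is not isolated in $K'$, the set $K'$ meets infinitely many columns $\{n\}\times2^\w$. Only finitely many columns contain a point of $K'$ outside $\w\times P$, for otherwise $K'$ would have an infinite closed discrete subset. So $K$ meets some column in a Cantor subset of $\{n\}\times P$.

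A partition of $X$ would therefore give, by taking traces on the columns, packings $\cQ_n$ in $2^\w$ such that every Cantor set contains a member of some $\cQ_n$. We show this is impossible.

Call a closed set \emph{$n$-small} if it meets each $Q\in\cQ_n$ in a set nowhere dense in $Q$. Finite unions of $n$-small sets are $n$-small. Every Cantor set $L$ has an $n$-small Cantor subset: if $L$ is not itself $n$-small, it includes a nonempty relatively open subset of some $Q\in\cQ_n$, and inside that we take a Cantor set nowhere dense in $Q$. So we can choose $n$-small Cantor sets $L_s$ of diameter $\leq2^{-n}$, for $s\in2^n$, with $L_{s^\frown0}$ and $L_{s^\frown1}$ disjoint subsets of $L_s$. The Cantor set $\bigcap_n\bigcup_{s\in2^n}L_s$ is $n$-small for every $n$, and so contains no member of any $\cQ_n$.
\end{proof}

By \cite[Proposition 5.1 and Theorem 5.2]{Brian}, the notions of coverability and partitionability do not change when $2^\w$ is replaced by any nonempty zero-dimensional Polish space without isolated points. So all our results apply to coverings and partitions by copies of such a space, for example $\w^\w$.

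We leave open whether exceptional cardinals can exist and, if they can, whether Theorem~\ref{thm:metric} holds for them.

\end{document}
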